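# The Frenkel–Mukhin theorem from the trace of a commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Mukhin proved that the image of the $q$-character map of a quantum affine algebra is the intersection of the kernels of the screening operators. We give a short new proof. The identity $\operatorname{Tr}[x^+,x^-]=0$ forces explicit pieces of every $q$-character to be divisible by powers of $1+A_{i,c}$. An induction on the number of variables shows that this divisibility characterizes both the image and the kernels. The same lemmas give the other two principal results of Frenkel and Mukhin: the form of simple $q$-characters, and the $R$-matrix criterion for reducibility of a tensor product of fundamental modules, with its bound on the poles.

## 1. Statements

### Notation and background

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(C_{ij})_{i,j\in I}$ and dual Coxeter number $h^\vee$. Let $r_i$ be the coprime positive integers for which $B_{ij}=r_iC_{ij}$ is symmetric, and let $r^\vee=\max r_i$. As in [FM], fix $0<|q|<1$, and put $q_i=q^{r_i}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

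A *module* means a finite-dimensional type 1 module over $U=U_q\widehat{\mathfrak g}$. On a module the Drinfeld generators $k_i,h_{i,n}$ commute, and

$$[h_{j,n},x^\pm_{i,s}]=\pm\frac{[nB_{ij}]}{n}\,x^\pm_{i,n+s},\tag{1}$$

$$(q_i-q_i^{-1})\,[x^+_{i,n},x^-_{i,s}]=\phi^+_{i,n+s}-\phi^-_{i,n+s},\tag{2}$$

where

$$\phi_i^\pm(z)=\sum_{n\in\mathbb Z}\phi^\pm_{i,n}z^{-n}=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h_{i,\pm n}z^{\mp n}\Big).$$

Let $\mathcal Y=\mathbb Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\mathbb C^\times}$. The variable $Y_{i,a}$ has *parameter* $a$, and its *weight* is the fundamental weight $\omega_i$. A monomial $m=\prod Y_{i,a}^{u_{i,a}(m)}$ is *dominant* if all its exponents are nonnegative. Put

$$\psi_i(m;z)=\prod_a\Big(\frac{q_iz-a}{z-q_ia}\Big)^{u_{i,a}(m)}.$$

For a module $V$, let $V_m$ be the joint generalized eigenspace on which, for each $i$, the eigenvalues of $\phi_i^+(z)$ and $\phi_i^-(z)$ are the expansions of $\psi_i(m;z)$ at $\infty$ and at $0$ respectively. We use the following foundations, which precede [FM] and are also assumed there.

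**(F1)** [FR, Proposition 1 and Theorem 3] Every module satisfies $V=\bigoplus_mV_m$. The $q$-character $\chi_q(V)=\sum_m(\dim V_m)\,m$ defines a ring homomorphism from the Grothendieck ring $\operatorname{Rep}U$ to $\mathcal Y$. (In [FR], $\chi_q$ is defined by transfer matrices, and this formula is obtained in the proof of Theorem 3.)

**(F2)** [CP] The simple modules $L(m)$ are indexed by the dominant monomials. The module $L(m)$ has a highest vector $v\in L(m)_m$, which is killed by all $x^+_{i,n}$ and generates $L(m)$ under the $x^-_{i,n}$. In particular, $\chi_q(L(m))$ is $m$ plus monomials of lower weight, so $\chi_q$ is injective.

Define

$$A_{i,c}=Y_{i,cq_i^{-1}}Y_{i,cq_i}\prod_{j\ne i}\ \prod_{s=1}^{-C_{ji}}Y^{-1}_{j,\,cq^{2s+C_{ji}-1}}.\tag{3}$$

Let $\mathcal Y_i$ be the $\mathcal Y$-module with generators $S_{i,a}$, $a\in\mathbb C^\times$, and relations

$$S_{i,aq_i^2}=A_{i,aq_i}S_{i,a}.\tag{4}$$

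It is free: choosing one $a$ in each coset of $q_i^{2\mathbb Z}$ gives a basis. The *screening operator* $S_i:\mathcal Y\to\mathcal Y_i$ is the derivation with $S_i(Y_{j,a})=\delta_{ij}Y_{i,a}S_{i,a}$.

Let $\mathcal K_i\subset\mathcal Y$ be the subring generated by the $Y_{j,a}^{\pm1}$ with $j\neq i$ and by the elements

$$t_{i,a}=Y_{i,a}(1+A_{i,aq_i}^{-1}).$$

### The divisibility condition

The order of the pole of $\psi_i(m;z)$ at $z=c$ is

$$p_{i,c}(m)=u_{i,cq_i^{-1}}(m)-u_{i,cq_i}(m).$$

This defines a $\mathbb Z$-grading of $\mathcal Y$ in which $A_{i,c}$ has degree $0$.

**Definition.** An element $P\in\mathcal Y$ satisfies *condition $(i,c)$* if, for every $p>0$, its component of $p_{i,c}$-degree $p$ is divisible by $(1+A_{i,c})^p$. Let $\mathcal D_i$ be the set of elements that satisfy condition $(i,c)$ for all $c\in\mathbb C^\times$.

Degrees add under multiplication, so $\mathcal D_i$ is a subring of $\mathcal Y$.

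### The theorems

**Theorem 1 (main theorem).** *For every $i$ we have $\operatorname{Ker}S_i=\mathcal K_i=\mathcal D_i$. Moreover, $\chi_q$ is a ring isomorphism*

$$\operatorname{Rep}U\ \xrightarrow{\ \sim\ }\ \bigcap_{i\in I}\operatorname{Ker}S_i.$$

Apart from the description by $\mathcal D_i$, this is [FM, Theorem 5.1, Proposition 5.2 and Corollary 5.7]. We also prove [FM, Theorem 4.1] and the theorem displayed in the introduction of [FM].

**Theorem 2.** *Every monomial of $\chi_q(L(m))$ is $m$ times a product of factors $A_{i,c}^{-1}$.*

Write $L_{i,a}=L(Y_{i,a})$ for the fundamental modules, and $V(z)$ for the shift of a module $V$ by the spectral parameter $z$. Let $\bar R_{V,M}(z)$ be the normalized $R$-matrix on $V(z)\otimes M$, recalled in §5.

**Theorem 3.** *Let $L_k=L_{i_k,a_k}$ for $1\le k\le n$. Then $L_1\otimes\dots\otimes L_n$ is reducible if and only if $\bar R_{L_k,L_l}(z)$ has a pole at $z=1$ for some $k\ne l$. For any such pair, $a_l/a_k=q^s$ with $s\in\mathbb Z$ and $2\le|s|\le r^\vee h^\vee$.*

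The $R$-matrix depends only on the ratio of the spectral parameters. So the condition says that the normalized $R$-matrix on $L_{i_k,1}\otimes L_{i_l,z}$ has a pole at $z=a_l/a_k$, which is the condition of [FM].

## 2. Earlier proofs, and what is new

Theorems 1 and 2 were conjectured by Frenkel and Reshetikhin [FR], who settled the case $\mathfrak{sl}_2$. The proof of Theorem 1 in [FM] has four ingredients:

1. a refined restriction $\tau_i$ to $U_{q_i}\widehat{\mathfrak{sl}}_2$, built with auxiliary variables from the inverse quantum Cartan matrix;
2. the structure of the representation ring of $U_q\widehat{\mathfrak{sl}}_2$;
3. a computation of $\operatorname{Ker}S_i$, by splitting over cosets and constructing a basis of "reduced monomials";
4. successive subtraction of simple characters.

To my knowledge this remains the simplest proof for general $\mathfrak g$, and it is the one quoted in current work such as [Z]. Deformed versions are due to Nakajima [N], using quiver varieties in types $ADE$, and to Hernandez [H]. The Weyl group description of $q$-characters in [FH] relies on Theorem 1.

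Mukhin and Young [MY] found a direct proof of Theorem 2; see also Young [Y].

The equivalence in Theorem 3 was conjectured by Akasaka and Kashiwara [AK]. Approaches other than that of [FM] use crystal bases [K], quiver varieties [VV] or braid group actions [C]. The shortest I know is the flip argument of Nazarov and Tarasov [NT], who credit the idea to Kitanine, Maillet and Terras; see also [KKKO]. That argument needs the $R$-matrix on $L_{i,a}\otimes L_{i,a}$ to be the flip, and it does not locate the poles.

**What is new** is the description by $\mathcal D_i$ and the following two arguments.

- *Proposition 5* obtains $\chi_q(V)\in\mathcal D_i$ from relations (1) and (2) by taking one trace. It removes ingredients 1 and 2: there is no restriction map, no inverse Cartan matrix and no appeal to $\widehat{\mathfrak{sl}}_2$ characters.
- *Lemma 6* shows that every leftmost variable occurs in a dominant monomial. With its short analogue for $S_i$ (Lemma 7), it replaces ingredient 3. It also confines the parameters in a fundamental $q$-character, which is the main step in locating the poles.

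The whole proof of Theorem 1 is in §§3–4. It is uniform in $\mathfrak g$. No result of [FM] is used anywhere in this paper.

**Borrowed ideas.** Lemma 4 is due to [MY, Y], and we give a shorter proof. Subtraction of characters, right-negative monomials and the use of the double dual come from [FM]. The last step of §5 is the flip argument. Cancellation of poles is the guiding principle of the analytic Bethe ansatz [R]. Condition $(i,c)$ has the same shape as the condition of remaining Laurent under one cluster mutation [BFZ].

## 3. The trace identity

Taking logarithms in the definition of $V_m$ shows that $h_{j,n}$ has on $V_m$ the sole eigenvalue

$$\eta_{j,n}(m)=\frac{[nr_j]}{n}\sum_au_{j,a}(m)\,a^n.$$

These numbers determine $m$, so the $V_m$ are the joint generalized eigenspaces of the $h_{j,n}$. Formula (3) gives

$$\eta_{j,n}(A_{i,c})=\frac{[nB_{ij}]}{n}\,c^n.\tag{5}$$

Fix a module $V$ and an index $i$. For $f=\sum f_nz^n\in\mathbb C[z^{\pm1}]$ put

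$$x^\pm(f)=\sum f_nx^\pm_{i,n}\in\operatorname{End}V.$$

Relation (1) becomes

$$[h_{j,n},x^\pm(f)]=\pm\frac{[nB_{ij}]}{n}\,x^\pm(z^nf).\tag{6}$$

Taking $j=i$ and $n=\pm1$, we see that the kernels of the two maps $f\mapsto x^\pm(f)$ are ideals. They are nonzero because $\dim V<\infty$. Choose a nonzero $g$ in both ideals such that $g\,\psi_i(m;z)$ is a Laurent polynomial whenever $V_m\ne0$.

For $b\in\mathbb C^\times$, let $N_b$ be the order of vanishing of $g$ at $b$. By the Chinese remainder theorem, choose $e_c\in\mathbb C[z^{\pm1}]$ with

$$e_c\equiv\delta_{bc}\pmod{(z-b)^{N_b}}\qquad\text{for all }b\in\mathbb C^\times,$$

taking $e_c=0$ when $g(c)\ne0$. Modulo $g$ we have $\sum_ce_c\equiv1$ and $(z-c)^{N_c}e_c\equiv0$.

**Lemma 4.** *For all $f$, $c$ and $m$, the operator $x^\pm(e_cf)$ maps $V_m$ into $V_{mA_{i,c}^{\pm1}}$.*

*Proof.* By (5) and (6),

$$\big(\operatorname{ad}h_{j,n}\mp\eta_{j,n}(A_{i,c})\big)^{N_c}\,x^\pm(e_cf)$$

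is a scalar multiple of $x^\pm\big((z^n-c^n)^{N_c}e_cf\big)$, which is $0$. So $x^\pm(e_cf)$ shifts the generalized eigenvalues of each $h_{j,n}$ by $\pm\eta_{j,n}(A_{i,c})$. ∎

*Proof of Theorem 2.* We have $x^-_{i,n}=\sum_cx^-(e_cz^n)$. Apply (F2) and Lemma 4. ∎

**Proposition 5.** *For every module $V$ and every $i$, we have $\chi_q(V)\in\mathcal D_i$.*

*Proof.* Suppose $V_m\neq0$. The eigenvalues of $\phi^+_{i,n}$ and $\phi^-_{i,n}$ on $V_m$ are the integrals $\frac1{2\pi\sqrt{-1}}\oint z^n\psi_i(m;z)\,dz/z$ over a large and a small circle about $0$ respectively. Their difference is the sum of the residues in $\mathbb C^\times$. By (2), the operator

$$(q_i-q_i^{-1})\,[x^+(e_cf),\,x^-(e_c)]$$

therefore preserves $V_m$ and has there the sole eigenvalue

$$\sum_{b\in\mathbb C^\times}\operatorname{Res}_{z=b}\ e_c^2f\,\psi_i(m;z)\frac{dz}z\ =\ \operatorname{Res}_{z=c}\ f\,\psi_i(m;z)\frac{dz}z.\tag{7}$$

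The equality holds because $\psi_i(m;z)$ has a pole of order at most $N_b$ at each $b$.

Now fix $m$ and $c$ with $p=p_{i,c}(m)>0$. Put

$$A=A_{i,c},\qquad W=\bigoplus_{k\in\mathbb Z}V_{mA^k},\qquad F(t)=\sum_{k\in\mathbb Z}(\dim V_{mA^k})\,t^k.$$

By Lemma 4, both $x^+(e_cf)$ and $x^-(e_c)$ preserve $W$. So their commutator has trace zero on $W$. By (7), this says that

$$\operatorname{Res}_{z=c}\ f(z)\,\psi_i(m;z)\,F\big(\psi_i(A;z)\big)\frac{dz}z=0\qquad\text{for all }f\in\mathbb C[z^{\pm1}].$$

Hence $\psi_i(m;z)F(\psi_i(A;z))$ is regular at $c$. In other words, $F(\psi_i(A;z))$ vanishes at $c$ to order at least $p$. But

$$\psi_i(A;z)=\frac{q_i^2z-c}{z-q_i^2c}$$

is a Möbius transformation sending $c$ to $-1$. Thus $(1+t)^p$ divides $F(t)$ in $\mathbb Z[t^{\pm1}]$.

The component of $\chi_q(V)$ of $p_{i,c}$-degree $p$ is a sum of such expressions $mF(A)$. It is therefore divisible by $(1+A)^p$. ∎

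## 4. Leftmost variables and the proof of Theorem 1

Say that $Y_{j,c}$ is *to the left* of $Y_{i,b}$ if $b=cq^s$ for some integer $s>0$. This is a strict partial order on the variables. We have $-C_{ji}\le r_i$ for $j\neq i$, so (3) shows:

> Among the variables of $A_{i,c}$, the variable $Y_{i,cq_i^{-1}}$ is to the left of all the others, and $Y_{i,cq_i}$ is to the right of all the others.

Let $J\subset I$; we need only $J=\{i\}$ and $J=I$. A *$J$-variable* is a $Y_{j,c}$ with $j\in J$. A monomial is *$J$-dominant* if its $J$-variables have nonnegative exponents. A *leftmost $J$-variable* of $P\in\mathcal Y$ is a minimal element of the set of $J$-variables occurring in $P$.

**Lemma 6.** *Let $0\ne P\in\bigcap_{j\in J}\mathcal D_j$. Then $P$ contains a $J$-dominant monomial. Moreover, each leftmost $J$-variable of $P$ occurs in some $J$-dominant monomial of $P$.*

*Proof.* Use induction on the number of $J$-variables in $P$. If there are none, there is nothing to prove. Otherwise let $y=Y_{i,b}$ be a leftmost one. Write

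$$P=\sum_{k\le d}y^kP_k,\qquad P_d\neq0,$$

where no $P_k$ involves $y$.

We claim that $P$ is a polynomial in $y$ and that $P_d\in\bigcap_{j\in J}\mathcal D_j$. This suffices. Indeed, then $d>0$, and $P_d$ contains a $J$-dominant monomial $m$ by induction, so $y^dm$ is the required monomial.

Let $j\in J$ and $c\in\mathbb C^\times$. Since $1+A_{j,c}$ is a binomial of degree one in $Y_{j,cq_j^{-1}}$, condition $(j,c)$ implies:

> $(*)$ If $P$ has a monomial of $p_{j,c}$-degree $p>0$, then $P$ has two monomials in which the exponents of $Y_{j,cq_j^{-1}}$ differ by at least $p$.

We check condition $(j,c)$ for $P_d$ in three cases.

*Case 1: $A_{j,c}$ does not involve $y$.* Then $p_{j,c}(y)=0$, and every coefficient $P_k$ inherits condition $(j,c)$ from $P$.

*Case 2: $A_{j,c}$ involves $y$, and $y\neq Y_{j,cq_j^{-1}}$.* Then $Y_{j,cq_j^{-1}}$ is to the left of $y$, so it is absent from $P$. By $(*)$, no monomial of $P$ has positive $p_{j,c}$-degree. That is, $Y_{j,cq_j}$ has only nonnegative exponents in $P$. These facts about the two variables pass to $P_d$, so condition $(j,c)$ is vacuous for $P_d$.

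The choice $(j,c)=(i,bq_i^{-1})$ falls under Case 2, and it shows that $P$ is a polynomial in $y$.

*Case 3: $y=Y_{j,cq_j^{-1}}$.* The exponents of $y$ in $P$ lie in $[0,d]$. By $(*)$, all monomials of $P$ have $p_{j,c}$-degree at most $d$. As $p_{j,c}(y)=1$, all monomials of $P_d$ have degree at most $0$. Again the condition is vacuous for $P_d$. ∎

**Lemma 7.** *Every nonzero $P\in\operatorname{Ker}S_i$ contains an $\{i\}$-dominant monomial.*

*Proof.* Use the same induction. Let $y=Y_{i,b}$ be a leftmost $\{i\}$-variable of $P$. Write $P=\sum_{k=e}^dy^kP_k$, where no $P_k$ involves $y$ and $P_e,P_d\neq0$. It suffices to show that $e=0$ and $S_i(P_d)=0$.

Choose a basis of $\mathcal Y_i$ as in §1 that contains $S_{i,bq_i^2}$. Grade $\mathcal Y_i$ by the exponent of $y$, with the basis vectors in degree $0$. By (4), $S_{i,b}$ has degree $-1$, while $S_{i,a}$ has degree $0$ for every other $Y_{i,a}$ occurring in $P$. In

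$$0=S_i(P)=\sum_{k=e}^d\big(y^kS_i(P_k)+k\,y^kP_kS_{i,b}\big),$$

the two terms indexed by $k$ thus have degrees $k$ and $k-1$. Degree $d$ gives $S_i(P_d)=0$, and degree $e-1$ gives $e=0$. ∎

**Lemma 8.** *Let $X'\subset X$ be additive subgroups of $\mathcal Y$. Fix a $\mathbb Z$-valued degree on monomials that is nonnegative on $J$-dominant monomials. Suppose that*

- *every nonzero element of $X$ contains a $J$-dominant monomial;*
- *for every $J$-dominant $m$, the group $X'$ contains an element $E(m)=m+(\text{terms of lower degree})$.*

*Then $X'=X$.*

*Proof.* Given $P\in X$, subtract multiples of the $E(m)$ to remove its $J$-dominant monomials, starting with those of largest degree. Their degrees are nonnegative integers, so the process stops. The remainder lies in $X$ and has no $J$-dominant monomial, so it is $0$. ∎

*Proof of Theorem 1.* First we check that $\mathcal K_i\subset\mathcal D_i\cap\operatorname{Ker}S_i$. The right side is a subring containing $Y_{j,a}^{\pm1}$ for $j\ne i$, so we need only consider $t_{i,a}$.

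Up to variables with other indices, the two monomials of $t_{i,a}$ are $Y_{i,a}$ and $Y_{i,aq_i^2}^{-1}$. For each of them, the only pole of $\psi_i$ is a simple pole at $aq_i$. Since $1+A_{i,aq_i}$ divides $t_{i,a}$, we get $t_{i,a}\in\mathcal D_i$. Also, by (4),

$$S_i(t_{i,a})=Y_{i,a}\big(S_{i,a}-A_{i,aq_i}^{-1}S_{i,aq_i^2}\big)=0.$$

Next apply Lemma 8 with $J=\{i\}$, with $X'=\mathcal K_i$, with the total degree in the $\{i\}$-variables, and with

$$E(m)=m\prod_a(1+A_{i,aq_i}^{-1})^{u_{i,a}(m)}.$$

Lemmas 6 and 7 allow us to take $X=\mathcal D_i$ or $X=\operatorname{Ker}S_i$. Hence $\mathcal D_i=\mathcal K_i=\operatorname{Ker}S_i$.

Finally apply Lemma 8 with

$$J=I,\qquad X'=\operatorname{Im}\chi_q,\qquad X=\bigcap_i\mathcal D_i,\qquad E(m)=\chi_q(L(m)).$$

As the degree, take the pairing of the weight with the sum of the positive coroots. The hypotheses hold by Proposition 5, Lemma 6 and (F2). So $\operatorname{Im}\chi_q=\bigcap_i\mathcal D_i$. By (F1) and (F2), $\chi_q$ is an injective ring homomorphism, and the theorem follows. ∎

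## 5. Fundamental modules and the proof of Theorem 3

This section uses the Weyl invariance of weight multiplicities and two further standard facts, both also assumed in [FM]. Let $\sigma$ denote the flip of two tensor factors.

**(F3)** [CP, D] The shift $V\mapsto V(z)$ is the pullback by a Hopf algebra automorphism, and it multiplies all parameters in $\chi_q(V)$ by $z$. The formula for the square of the antipode gives $V^{**}\cong V(q^{-2r^\vee h^\vee})$.

**(F4)** [D, EFK] For modules $V$ and $M$, the universal $R$-matrix gives a series $R_{V,M}(z)\in\operatorname{End}(V\otimes M)[[z]]$. Its coefficients preserve $V\otimes X$ for every submodule $X\subset M$, and

$$R_{V,M\otimes M'}=R^{13}_{V,M'}R^{12}_{V,M}.$$

If $V$ and $M$ are simple, then $R_{V,M}(z)$ is an invertible scalar series times a rational function $\bar R_{V,M}(z)$ that fixes the tensor product of the highest vectors. Away from its poles, $\sigma\bar R_{V,M}(z)$ is a homomorphism $V(z)\otimes M\to M\otimes V(z)$.

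### The monomials of a fundamental module

Call a monomial $m\ne1$ *right-negative* if its rightmost (that is, maximal) variables all have negative exponents. Each $A_{j,c}^{-1}$ is right-negative.

In a nonempty product of right-negative monomials, a variable that is maximal among the variables of all the factors occurs only with negative exponents. It therefore cannot cancel. So the product is right-negative. In particular, it is not dominant and is not $1$.

**Lemma 9.** *Every monomial $m\neq Y_{i,a}$ of $\chi_q(L_{i,a})$ is right-negative, and its rightmost variables have parameter $aq^s$ with $s\in\mathbb Z$ and $2\le s\le r^\vee h^\vee$.*

*Proof. Step 1: right-negativity.* Let $v$ be the highest vector. In the notation of §3, put $c=aq_i$ and $v'=x^-(e_c)v$. Since $\psi_i(Y_{i,a};z)$ has a simple pole at $c$, formula (7) with $f=1$ gives $x^+(e_c)v'\neq0$. So $v'\ne0$.

The simple reflection $s_j$ sends $\omega_i-\alpha_j$ to $\omega_i$ if $j=i$, and to $\omega_i+\alpha_j$ otherwise. Hence the weight $\omega_i-\alpha_j$ has multiplicity $\delta_{ij}$, and every $x^-_{j,n}v$ is a multiple of $v'$.

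By (F2) and Lemma 4, $m$ is the product of $Y_{i,a}A_{i,aq_i}^{-1}$ and some factors $A_{j,b}^{-1}$. The monomial $Y_{i,a}A_{i,aq_i}^{-1}$ is right-negative, with rightmost variable $Y_{i,aq_i^2}$. So $m$ is right-negative and involves a parameter $aq^s$ with $s\ge2$.

*Step 2: the left end.* By Step 1, $Y_{i,a}$ is the only dominant monomial of $\chi_q(L_{i,a})$. By Proposition 5 and Lemma 6 with $J=I$, it is also the only leftmost variable. So all parameters in $\chi_q(L_{i,a})$ lie in $aq^{\mathbb Z_{\ge0}}$.

*Step 3: the right end.* The Drinfeld relations, with trivial central element, are preserved by the Cartan involution

$$x^\pm_{j,n}\mapsto x^\mp_{j,-n},\qquad h_{j,n}\mapsto-h_{j,-n},\qquad k_j\mapsto k_j^{-1}.$$

By the formula for $\eta_{j,n}$, pulling back by this involution replaces each $Y_{j,b}$ by $Y_{j,1/b}^{-1}$ in a $q$-character.

Define $\bar\imath$ by $\omega_{\bar\imath}=-w_0\omega_i$, where $w_0$ is the longest element of the Weyl group. The pullback of $L_{i,a}$ is simple with highest weight $\omega_{\bar\imath}$, so it is $L_{\bar\imath,1/b}$ for some $b$. Thus $Y_{\bar\imath,b}^{-1}$ is the unique monomial of lowest weight in $\chi_q(L_{i,a})$.

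By Step 2, $b=aq^{n_i}$ for some integer $n_i\ge0$, which is independent of $a$ by (F3). Pulling back twice gives $n_{\bar\imath}=n_i$. Step 2 applied to $L_{\bar\imath,1/b}$ shows that every parameter $aq^s$ in $\chi_q(L_{i,a})$ has $s\le n_i$.

*Step 4: $n_i=r^\vee h^\vee$.* The dual $L_{i,a}^*$ is also simple with highest weight $\omega_{\bar\imath}$, so it is $L_{\bar\imath,a'}$ for some $a'$. The trivial module is a quotient of $L_{i,a}^*\otimes L_{i,a}$. Hence $1$ is the product of a monomial of $\chi_q(L_{\bar\imath,a'})$ and a monomial of $\chi_q(L_{i,a})$.

These two monomials are not both right-negative. So one is the highest monomial of its module, and the other then has the lowest weight of its module. This gives $a'=aq^{\pm n_i}$. Dualizing twice and using (F3), we obtain $q^{-2r^\vee h^\vee}\in\{1,q^{2n_i},q^{-2n_i}\}$. Therefore $n_i=r^\vee h^\vee$. ∎

**Corollary 10.** *If $L_{i,a}\otimes L_{j,b}$ is reducible, then $b/a=q^s$ with $s\in\mathbb Z$ and $2\le|s|\le r^\vee h^\vee$. In particular, $L_{i,a}\otimes L_{i,a}$ is simple.*

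*Proof.* Each composition factor contributes a dominant monomial to the $q$-character. So there are monomials $m$ of $\chi_q(L_{i,a})$ and $m'$ of $\chi_q(L_{j,b})$, not both highest, such that $mm'$ is dominant.

They are not both right-negative. By symmetry we may assume that $m'=Y_{j,b}$ and $m\neq Y_{i,a}$. Then $Y_{j,b}$ must cancel a rightmost variable of $m$, and Lemma 9 gives the claim. ∎

### Proof of Theorem 3

We begin with three observations about fundamental modules $V$ and $M$.

**(a)** *If $\bar R_{V,M}$ has a pole at $1$, then $V\otimes M$ is reducible.* The leading Laurent coefficient of $\sigma\bar R_{V,M}(z)$ at $1$ is a nonzero homomorphism that kills the product of the highest vectors.

**(b)** *$\bar R_{V,V}(1)=\sigma$.* The module $V\otimes V$ is simple by Corollary 10. So there is no pole at $1$ by (a), and $\sigma\bar R_{V,V}(1)$ is the identity by Schur's lemma and the normalization.

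**(c)** *If neither $\bar R_{V,M}$ nor $\bar R_{M,V}$ has a pole at $1$, then $\bar R_{V,M}(1)$ is invertible.* By Corollary 10, $V(z)\otimes M$ is simple for all but finitely many $z$. Schur's lemma gives the identity of rational functions $\sigma\bar R_{M,V}(1/z)\circ\sigma\bar R_{V,M}(z)=\mathrm{id}$. Now set $z=1$.

*Suppose that $\bar R_{L_k,L_l}$ has a pole at $1$ for some $k\neq l$.* By (a), $L_k\otimes L_l$ is reducible, and Corollary 10 gives the assertion about $a_l/a_k$. The ring $\operatorname{Rep}U$ embeds in $\mathcal Y$, so it is commutative. The length of a tensor product therefore does not depend on the order of its factors. Placing $L_k$ and $L_l$ next to each other shows that $L_1\otimes\dots\otimes L_n$ is reducible.

*Suppose that there are no such poles.* We prove simplicity by induction on $n$, the case $n=1$ being trivial. Put $M=L_2\otimes\dots\otimes L_n$, which is simple by induction, and let $X\subset L_1\otimes M$ be a submodule.

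Take another copy $L_0$ of $L_1$. By (F4), the operator $\bar R^{0n}(z)\cdots\bar R^{01}(z)$ on $L_0\otimes L_1\otimes\dots\otimes L_n$ preserves $L_0\otimes X$. By (b), its value at $z=1$ is $T\sigma^{01}$, where

$$T=\bar R^{0n}(1)\cdots\bar R^{02}(1).$$

By (c), $T$ is invertible. Hence

$$L_0\otimes X=T\sigma^{01}(L_0\otimes X).$$

Let $\operatorname{End}L_1$ act on the factor numbered $1$. This action preserves $\sigma^{01}(L_0\otimes X)$ and commutes with $T$, so it preserves $L_0\otimes X$. Thus $X$ is stable under $\operatorname{End}L_1\otimes1$, which means that $X=L_1\otimes N$ for a subspace $N\subset M$.

For $u\in U$ we have, in Sweedler notation with antipode $S$,

$$1\otimes u=\sum\big(S(u_{(1)})\otimes1\big)\,\Delta(u_{(2)}).$$

Each operator on the right preserves $X$, so $N$ is a submodule of $M$. Therefore $N=0$ or $N=M$, and $L_1\otimes M$ is simple. ∎
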